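# Short proofs of the structure and dichotomy theorems for phantom extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarosa and Lupini characterized the countable flat modules of projective length at most $\alpha$ over a countable Dedekind domain. They also showed that every non-divisible countable flat module has phantom extensions of arbitrarily high order. We give short, self-contained proofs of both theorems. The first follows directly from an ordinal ranking of the partial sections of an extension. The second needs in addition one explicit recursive construction. Neither proof uses derived categories, $\lim^1$ or Polishable subgroups.

## 1. Introduction

Throughout, $R$ is a countable Dedekind domain with fraction field $K$. Ordinals are countable, and so are modules, apart from products, completions and Hom and Ext groups. We write f.g. for finitely generated. We use three standard facts: flat means torsion-free, f.g. flat modules are projective, and divisible modules are injective.

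The rank of $M$ is the dimension of $KM=K\otimes M$. We regard a flat $M$ as a submodule of $KM$ and extend homomorphisms linearly. A submodule of a flat module is *pure* if the quotient is flat, and $Y_*$ denotes the pure hull of $Y$.

### 1.1 The theorems

The definitions are those of Casarosa and Lupini [CL], building on [Ch, HS].

**Phantom extensions.** The group $\mathrm{Ph}^0\mathrm{Ext}(C,A)$ consists of the extensions that split over every f.g. submodule of $C$. Put
$$\mathrm{Ph}^{\alpha+1}\mathrm{Ext}(C,A)=\bigcap_{F\subseteq C\text{ f.g.}}\operatorname{im}\big(\mathrm{Ph}^{\alpha}\mathrm{Ext}(C/F,A)\to \mathrm{Ext}(C,A)\big),$$
and take intersections at limits. (In [CL, §8] the intersection runs over all maps to $C$ from compact objects of the derived category. This gives the same groups, since each such map factors through a f.g. submodule and $\mathrm{Ph}^\alpha$ is a subfunctor.)

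The *$A$-projective length* of a flat module $C$ is the least $\alpha$ with $\mathrm{Ph}^\alpha\mathrm{Ext}(C,A)=0$. Its *projective length* is at most $\alpha$ if this group vanishes for every flat $A$.

**Forests.** In a well-founded forest of rooted trees, a node $\nu$ has rank $\rho(\nu)=\sup\{\rho(\nu')+1:\nu'\text{ a child of }\nu\}$. The forest has rank $\sup_\nu(\rho(\nu)+1)$. A *presheaf* consists of modules $M_\nu$ and maps $M_\nu\to M_{\nu'}$ from each node to its children. As in [CL, §10.1], colimits are taken in the category of flat modules, so they are ordinary colimits modulo torsion.

**Theorem A (Structure Theorem).** *A countable flat module has projective length at most $\alpha$ if and only if it is a direct summand of the colimit of a presheaf of f.g. flat modules over a countable well-founded forest of rank $1+\alpha$.*

**Extractable modules.** A module $M$ is *coreduced* if $\mathrm{Hom}(M,R)=0$. Only the zero module has *extractable length* $0$. A coreduced module has *plain extractable length* at most $\beta+1$ if it has a submodule of extractable length at most $\beta$ with quotient of finite rank. It has *extractable length* at most $\alpha$ if it is a summand of a countable direct sum of modules of plain extractable length at most $\alpha$.

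For flat $C$ put $\sigma_0C=0$. Let $\sigma_{\beta+1}C/\sigma_\beta C$ be the sum of the coreduced finite-rank submodules of $C/\sigma_\beta C$, and take unions at limits. An extractable $C$ is *$A$-independent* if $\mathrm{Hom}(\sigma_\beta C,A)=\mathrm{Hom}(C/\sigma_\beta C,A)=0$ for all $\beta$.

The largest divisible submodule of a flat module $A$ is $\bigcap_{r\ne0}rA$. It is a direct summand, and we write $\bar A$ for the quotient. The module $A$ is *reduced* if $A=\bar A$.

**Theorem B (Dichotomy Theorem).** *Let $A$ be a countable flat module. If $A$ is divisible, then it is injective and $\mathrm{Ext}(-,A)=0$. Otherwise, for every $\alpha<\omega_1$ there is an $\bar A$-independent extractable countable flat module whose extractable, projective, $R$-projective and $A$-projective lengths all equal $\alpha$. In particular, $A$ then has nonzero phantom extensions of every countable order.*

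Two points of wording differ from the introduction of [CL].

- Theorem A is printed there with rank $\alpha$. We follow the abstract and §10.2 of [CL], which have $1+\alpha$. The shift is needed already for $\alpha=0$, and disappears for infinite $\alpha$.
- Theorem B is printed there with "$A$-independent". For reduced $A$ this is our statement. If $A$ is not reduced, every nonzero flat module maps nontrivially to $K\subseteq A$, so independence must refer to $\bar A$.

### 1.2 Previous work and what is new

Both theorems are due to [CL], and I know of no other proof. The companion paper [L] treats torsion modules.

The proof in [CL] places Ext in the left heart of the category of Polish modules. It identifies $\mathrm{Ph}^\alpha$ with a Solecki subgroup and with $\lim^1$ of a derived tower. Theorem A is then obtained from recursively built resolutions and complexity estimates for wedge sums. Theorem B further uses a ten-part simultaneous induction on extractable modules, types of elements, and "fishbones" of towers and modules.

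What is new here is the proofs.

- For Theorem A, both directions follow at once from a ranking of partial sections (§§2–3).
- For Theorem B, we construct modules with two descriptions (§4). Each has a direct sum of earlier modules as a submodule, with quotient of finite rank. Each also has such a direct sum as a quotient, with kernel of finite rank. These descriptions determine all four lengths, so no general comparison theorem for lengths is needed.

Several ingredients are borrowed. The ranking is a one-sided Ehrenfeucht–Fraïssé hierarchy, and an elementwise version over PIDs appears in [CL, §9.2]. The forest in §3 is a transfinite form of the usual pure-projective resolution [W], and is related to the resolutions of [CL, §10.3]. The rank-two block goes back to Pontryagin [P]. The idea of stacking such blocks, chosen generically for $A$, is from [CL].

No result of [CL] is used. Section 5 is not needed for Theorems A and B. It recovers the formulation by Solecki length and the refinements of Theorem B given in [CL, §12.7].

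## 2. Good partial sections

Let $\xi$ be an extension $0\to A\to X\xrightarrow{\pi}C\to0$ of arbitrary modules. A *section over* $H\subseteq C$ is a homomorphism $s:H\to X$ with $\pi s=\mathrm{id}_H$. It is a *partial section* if $H$ is f.g. The *zero section* is the one with domain $0$.

**Definition.** A partial section $s$ is *$\gamma$-good* if, for every $\beta<\gamma$ and every f.g. $F'\supseteq\operatorname{dom}s$, it extends to a $\beta$-good partial section with domain $F'$.

Thus every partial section is $0$-good. A partial section is $(\gamma+1)$-good exactly when it has a $\gamma$-good extension to every larger f.g. submodule. For a limit $\lambda$, it is $\lambda$-good exactly when it is $\gamma$-good for all $\gamma<\lambda$.

**Lemma 1.** *$\xi\in\mathrm{Ph}^\alpha\mathrm{Ext}(C,A)$ if and only if its zero section is $(1+\alpha)$-good.*

*Proof.* For a partial section $s:F\to X$, let $\xi/s$ be the extension $0\to A\to X/s(F)\to C/F\to0$. It pulls back to $\xi$. Every extension $Y$ of $C/F$ that pulls back to $\xi$ has this form: write $X=Y\times_{C/F}C$ and put $s(c)=(0,c)$.

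Taking images identifies the partial sections of $\xi$ with the f.g. submodules of $X$ that meet $A$ trivially. So the partial sections extending $s$ correspond to the partial sections of $\xi/s$. This bijection preserves the extension order and replaces a domain $F'$ by $F'/F$. Hence $s$ is $\gamma$-good if and only if the zero section of $\xi/s$ is.

Now induct on $\alpha$, for all extensions at once. The case $\alpha=0$ and the limit case are immediate. By the above, $\xi\in\mathrm{Ph}^{\alpha+1}$ if and only if every f.g. $F$ carries a section $s$ with $\xi/s\in\mathrm{Ph}^\alpha$, that is, a $(1+\alpha)$-good section. This says that the zero section is $(1+\alpha+1)$-good. ∎

## 3. Proof of Theorem A

Put $\gamma=1+\alpha$.

**Sufficiency.** Let $L$ be the colimit of a presheaf $(M_\nu)$ of f.g. flat modules over a forest of rank at most $\gamma$. Let $\xi\in\mathrm{Ph}^\alpha\mathrm{Ext}(C,A)$, with $C$ and $A$ flat. We show that every $f:L\to C$ lifts to $X$.

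Let $f_\nu:M_\nu\to C$ be the induced maps. Their images $F_\nu$ are f.g. and increase from parent to child. The zero section is $\gamma$-good by Lemma 1. Ranks of nodes are below $\gamma$ and decrease strictly from parent to child. So, starting at the roots, we can choose a $\rho(\nu)$-good section $s_\nu:F_\nu\to X$ at every node, extending the one chosen at its parent. The maps $s_\nu f_\nu$ are compatible and $X$ is flat, so they induce a lift $L\to X$ of $f$.

If $C$ is a summand of $L$, take $f$ to be a retraction. Its lift restricts to a splitting of $\xi$. Hence $C$ has projective length at most $\alpha$.

**Necessity.** Given a flat $C$, consider the countable forest of all sequences
$$\nu=\big((F_0,\beta_0),\dots,(F_n,\beta_n)\big),\qquad F_0\subseteq\dots\subseteq F_n\subseteq C\text{ f.g.},\quad \gamma>\beta_0>\dots>\beta_n .$$
The children of a sequence are its extensions by one term. Then $\rho(\nu)=\beta_n$, so the forest has rank $\gamma$. Put $M_\nu=F_n$, with inclusions as maps, and let $L$ be the colimit. The inclusions into $C$ induce an epimorphism $p:L\to C$.

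Each canonical map $\iota_\nu:F_n\to L$ is a partial section of $p$. It is $\beta_n$-good, by induction on $\beta_n$: for $\beta<\beta_n$ and f.g. $F'\supseteq F_n$, the child of $\nu$ ending in $(F',\beta)$ supplies the required extension. In the same way, the roots show that the zero section is $\gamma$-good.

By Lemma 1, the extension $0\to\ker p\to L\to C\to0$ lies in $\mathrm{Ph}^\alpha\mathrm{Ext}(C,\ker p)$. The module $\ker p$ is countable and flat. So if $C$ has projective length at most $\alpha$, this extension splits and $C$ is a summand of $L$. ∎

*Remark.* This proof works unchanged over a countable Prüfer domain. It also shows that an extension of flat modules is phantom of order $\alpha$ exactly when all maps from such forest colimits lift. Indeed, a lift of $p$ carries good partial sections to good partial sections.

## 4. Proof of Theorem B

The divisible case is standard. Assume from now on that $A$ is not divisible. Then $\bar A\neq0$. Also $R$ is not a field, so $R$ is a reduced module.

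We need three elementary properties of the submodules $\sigma_\beta C$.

**(S1)** *They are pure, are preserved by homomorphisms, and commute with direct sums.* Indeed, coreduced modules of finite rank are closed under finite sums, pure hulls and images. The last assertion follows from the second.

**(S2)** *$\sigma_\delta(\sigma_\gamma C)=\sigma_\delta C$ for $\delta\le\gamma$.* This follows by induction on $\delta$, since for $\delta<\gamma$ every coreduced finite-rank submodule of $C/\sigma_\delta C$ lies in $\sigma_\gamma C/\sigma_\delta C$.

**(S3)** *A finite-rank submodule of $C/\sigma_\delta C$ has f.g. image in $C/\sigma_{\delta+1}C$.* A nonzero map to $R$ has f.g. projective image, which splits off. By induction on rank, a flat module of finite rank is therefore the direct sum of a coreduced module and a f.g. module.

### 4.1 Two criteria

**Lemma 2.** *If $C$ is flat and an extension of $C$ splits over $\sigma_\beta C$, then it is phantom of order $\beta$.*

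*Proof.* By Lemma 1 it suffices to prove the following claim, by induction on $\beta$. If $s$ is a section over a pure submodule $H\supseteq\sigma_\beta C$, then $s|_F$ is $(1+\beta)$-good for every f.g. $F\subseteq H$.

Let $F'\supseteq F$ be f.g. and let $\varepsilon<1+\beta$. If $\varepsilon=0$, put $H'=F'$. Otherwise $\varepsilon=1+\delta$ with $\delta<\beta$, and we put $H'=(F'+\sigma_\delta C)_*$. In both cases $(H+H')/H$ is f.g., in the second case by (S3). It is also flat, hence projective. So $s$ extends to a section $s'$ over $H+H'$. Then $s'|_{F'}$ is $\varepsilon$-good: trivially if $\varepsilon=0$, and otherwise by the induction hypothesis applied to $H'$. ∎

**Lemma 3.** *Let $H$ be a pure finite-rank submodule of a flat module $P$. If $P/H$ has projective length at most $\gamma$, then $P$ has projective length at most $\gamma+1$.*

*Proof.* Write $H=F_*$ with $F$ f.g. By Lemma 1, it suffices to show that an extension $\xi$ of $P$ by a flat module splits whenever it has a $(1+\gamma)$-good section $s:F\to X$.

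Let $\tilde s:H\to KX$ be the linear extension of $s$. Since $X$ is flat, every partial section $s'$ extending $s$ agrees with $\tilde s$ on $H\cap\operatorname{dom}s'$. Since $s$ is $1$-good, it follows that $\tilde s(H)\subseteq X$. Thus $\tilde s$ is a section over $H$, and $\xi$ is the pullback of the extension $\xi'$ given by $X/\tilde s(H)\to P/H$.

Each $s'$ as above induces a partial section of $\xi'$ with domain $(\operatorname{dom}s'+H)/H$. If $s'$ is $\beta$-good, so is the induced section. This follows by induction on $\beta$, because every larger f.g. submodule of $P/H$ is the image of a f.g. submodule containing $\operatorname{dom}s'$. Taking $s'=s$, the zero section of $\xi'$ is $(1+\gamma)$-good. So $\xi'$ splits, and hence so does $\xi$. ∎

### 4.2 A block of rank two

Enumerate $R\setminus\{0\}$ as $r_0,r_1,\dots$ and put $q_n=r_0\cdots r_{n-1}$, with $q_0=1$. For $t\in R^\omega$, define vectors in $Ku\oplus Kv$ by
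$$v_0=v,\qquad v_n=r_nv_{n+1}+t_nu. \tag{1}$$
The $v$-coordinate of $v_n$ is $1/q_n$. Let $\Xi_t$ be the increasing union of the free modules $Ru\oplus Rv_n$. Then
$$\Xi_t\cap Ku=Ru,\qquad \Xi_t/Ru\cong K. \tag{2}$$
Give $R^\omega$ the product of the discrete topologies.

**Lemma 4.** *Let $W\neq0$ be a countable reduced flat module. Then $\mathrm{Hom}(\Xi_t,W)=0$ for a comeagre set of $t$, and $\mathrm{Ext}(\Xi_t,W)\ne0$ for every $t$.*

*Proof.* The module $W$ embeds in $\hat W=\varprojlim W/q_nW$. For $a\in W$ put $\langle t,a\rangle=\sum_nq_nt_na\in\hat W$. If $a\neq0$, this is a continuous function of $t$ whose value changes whenever a single coordinate is changed. Its fibres are therefore closed and nowhere dense, so preimages of countable sets are meagre.

The relations (1) are linearly independent and present $\Xi_t$. So $\mathrm{Hom}(\Xi_t,W)$ and $\mathrm{Ext}(\Xi_t,W)$ are the kernel and cokernel of
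$$W\times W^\omega\to W^\omega,\qquad (a,b)\mapsto z,\quad z_n=b_n-r_nb_{n+1}-t_na .$$
Telescoping gives $\sum_nq_nz_n=b_0-\langle t,a\rangle$.

For comeagre many $t$, we have $\langle t,a\rangle\notin W$ for all $a\ne0$. For such $t$, the equation $z=0$ forces $a=b_0=0$, and then $b=0$.

Now let $t$ be arbitrary and fix $a'\neq0$. By Baire's theorem there is $t'$ with $\langle t',a'\rangle$ outside the countable set $\{b_0-\langle t,a\rangle:a,b_0\in W\}$. Then $z=(t'_na')_n$ is not in the image. ∎

Fix $\Xi=\Xi_t$ with $\mathrm{Hom}(\Xi,\bar A\oplus R)=0$. In particular, $\Xi$ is coreduced.

### 4.3 The construction

**Definition.** By recursion on $\gamma$, a *module of level $\gamma$* is a flat module $P$ with an element $x$ and an epimorphism $\theta:P\to\Xi$, such that $\theta(x)=u$ and:

- **(L1)** $\ker\theta=\sigma_\gamma P$;
- **(L2)** $\ker\theta$ is a direct sum of modules of levels below $\gamma$;
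- **(L3)** $x$ lies in a pure finite-rank submodule $H$ such that $P/H$ is a direct sum of modules of levels below $\gamma$.

Empty sums are allowed, so $(\Xi,u,\mathrm{id})$ has level $0$. Note that (L1) gives $\sigma_{\gamma+1}P=P$.

**Lemma 5.** *Let $(P,x,\theta)$ have level $\gamma$.*

*(a) For $0\ne q\in R$, the module $P[x/q]=P+Rx/q\subseteq KP$ has level $\gamma$.*

*(b) If $Q$ has level below $\gamma$, with element $y$, then $Q\oplus P$ has level $\gamma$, with element $y+x$.*

*Proof.* (a) Write $P'=P[x/q]$, and use the element $x/q$ and the map $q\theta$. By (2), the image of this map is $q\Xi+Ru=\Xi$. If it kills $w+rx/q$, with $w\in P$ and $r\in R$, then $ru/q\in\Xi$, so $r/q\in R$. Hence its kernel is $\ker\theta$, which gives (L2).

From $qP'\subseteq P\subseteq P'$ and (S1) we get $q\sigma_\gamma P'\subseteq\ker\theta\subseteq\sigma_\gamma P'$, which gives (L1). Finally, $H'=P'\cap KH$ contains $x/q$, and $P'/H'\cong P/H$.

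(b) Extend $\theta$ by zero on $Q=\sigma_\gamma Q$, and take the direct sum of the two submodules $H$. ∎

**Proposition 6.** *There is a module of every level $\gamma<\omega_1$.*

*Proof.* Let $\gamma>0$ and assume the result below $\gamma$. We first choose modules $(L_n,x_n,\theta_n)$, for $n\ge0$, of levels $\beta_n<\gamma$, such that:

- for each $\delta<\gamma$, we have $\beta_n\ge\delta$ for all large $n$;
- there are homomorphisms $\phi_n:L_{n+1}\to L_n$ with $\phi_n(x_{n+1})=x_n$.

If $\gamma$ is a successor, use a constant sequence of level $\gamma-1$. If $\gamma$ is a limit, take modules $Q_n$ of strictly increasing levels cofinal in $\gamma$. Then put $L_n=Q_0\oplus\dots\oplus Q_n$, using Lemma 5(b), and let $\phi_n$ be the projection.

In the vector space $V=K\Xi\oplus\bigoplus_nKL_n$, let $P$ be the module generated by
$$u,\qquad\text{all the }L_n,\qquad g_n=v_n+x_n/q_n\quad(n\ge0).$$
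Put $x=u$, and let $\theta:P\to\Xi$ be the projection onto the first summand. It is surjective.

*Proof of (L3).* The other projection maps $P$ onto $\bigoplus_nL_n[x_n/q_n]$. Its kernel $P\cap K\Xi$ is pure, has finite rank and contains $u$. Apply Lemma 5(a).

*Proof of (L2).* By (1),
$$d_n:=r_ng_{n+1}+t_nu-g_n=(x_{n+1}-x_n)/q_n .$$
Let $B\subseteq\ker\theta$ be generated by all the $L_n$ and $d_n$. Modulo $B$, each element of $P$ has the form $au+bg_n$, for some $n$ and some $a,b\in R$. Its image $au+bv_n$ vanishes only if $a=b=0$. So $\ker\theta=B$.

Consider the endomorphism of $\bigoplus_nL_n$ that is the identity on $L_0$ and sends $l\in L_{n+1}$ to $l-\phi_n(l)$. It is unitriangular, hence an automorphism. Its linear extension sends $x_{n+1}/q_n$ to $d_n$. Therefore
$$B\cong L_0\oplus\bigoplus_nL_{n+1}[x_{n+1}/q_n],$$
and Lemma 5(a) applies again.

*Proof of (L1).* By (L2), $B=\sigma_\gamma B\subseteq\sigma_\gamma P$.

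For the converse, let $\kappa:V\to K$ be the $v$-coordinate. Extend $\theta_n$ to a linear map $V\to K\Xi$ that vanishes on all summands except $KL_n$. For $m\ge0$ consider the linear map
$$\psi_m(w)=\sum_{n\ge m}\theta_n(w)-\kappa(w)u .$$
It kills $u$, and it kills $g_n$ for $n\ge m$. It sends $g_n$ to $-u/q_n$ for $n<m$, and sends each $L_n$ into $\Xi$. Hence $q_m\psi_m(P)\subseteq\Xi$. By (2),
$$w\in P\ \text{ and }\ \theta_n(w)=0\text{ for all }n\ge m\quad\Longrightarrow\quad q_m\kappa(w)\in R. \tag{3}$$

We show $\sigma_\delta P\subseteq B$ by induction on $\delta\le\gamma$. Only the successor step needs proof. Assume the inclusion for some $\delta<\gamma$, and let $D/\sigma_\delta P$ be a coreduced finite-rank submodule of $P/\sigma_\delta P$.

The projection to $KL_n$, multiplied by $q_n$, maps $P$ into $L_n$. By (S1), $\theta_n$ therefore kills $\sigma_\delta P$ whenever $\beta_n\ge\delta$. Moreover, $KD$ is spanned by $\sigma_\delta P$ and finitely many further vectors. So there is $m$ with $\theta_n(D)=0$ for all $n\ge m$.

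Both $\kappa$ and $\theta$ kill $\sigma_\delta P\subseteq B$. By (3), $q_m\kappa$ induces a homomorphism $D/\sigma_\delta P\to R$, which must vanish. Thus $\theta(D)\subseteq\Xi\cap Ku=Ru$. Using coreducedness once more, $\theta(D)=0$. Hence $\sigma_{\delta+1}P\subseteq B$. ∎

### 4.4 Conclusion of the proof

Choose $P_\gamma$ of level $\gamma$ for each $\gamma<\alpha$, and put $C=\bigoplus_{\gamma<\alpha}P_\gamma$. Then $\sigma_\alpha C=C$, while $\sigma_\gamma C\neq C$ for $\gamma<\alpha$.

*Independence.* By (L1), (L2), (S2) and induction on the level, every layer $\sigma_{\delta+1}/\sigma_\delta$ of a module of any level is a direct sum of copies of $\Xi$. So the same holds for $C$. Since $\mathrm{Hom}(\Xi,\bar A\oplus R)=0$, all these modules are coreduced, and $\mathrm{Hom}(\sigma_\beta C,\bar A)=0$ for all $\beta$. Taking $\beta=\alpha$ shows that no quotient of $C$ maps nontrivially to $\bar A$ either.

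*Extractable length.* By (L2) and induction, a module of level $\gamma$ has plain extractable length at most $\gamma+1$. So $C$ has extractable length at most $\alpha$.

Conversely, a homomorphism to $C$ from a module of extractable length at most $\beta$ has image in $\sigma_\beta C$. This follows by induction on $\beta$. Sums and summands are immediate. A module of plain extractable length at most $\delta+1$ has coreduced finite-rank image in $C/\sigma_\delta C$, so it maps into $\sigma_{\delta+1}C$. Applying this to $\mathrm{id}_C$ shows that the extractable length is exactly $\alpha$.

*Upper bound for the projective lengths.* By Theorem A, having projective length at most $\gamma$ is preserved by countable direct sums: take the disjoint union of the forests. By (L3), Lemma 3 and induction, a module of level $\gamma$ has projective length at most $\gamma+1$. So $C$ has projective length at most $\alpha$.

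*Lower bound for the projective lengths.* Let $\gamma<\alpha$. Since $\mathrm{Hom}(\sigma_\gamma P_\gamma,\bar A)=0$, the map $\theta^*:\mathrm{Ext}(\Xi,\bar A)\to\mathrm{Ext}(P_\gamma,\bar A)$ is injective. Its domain is nonzero by Lemma 4. Now $P_\gamma$ is a summand of $C$, and $\bar A$ is a summand of $A$. So some nonzero class in $\mathrm{Ext}(C,A)$ is pulled back along $C\to P_\gamma\to\Xi$.

This composite kills $\sigma_\gamma C$, so the class splits over $\sigma_\gamma C$. By Lemma 2, $\mathrm{Ph}^\gamma\mathrm{Ext}(C,A)\neq0$. The same argument applies with $R$ in place of $A$. All four lengths therefore equal $\alpha$. ∎

## 5. Complements

### 5.1 Solecki length

The body of [CL] defines projective length through Solecki subgroups. We check that this is the same notion.

Let $N$ be a dense Polishable subgroup of an abelian Polish group $G$. Solecki's construction [S, §2] replaces $G$ by $G'=\bigcap_V(N+\overline V)$. Here $V$ ranges over the neighbourhoods of $0$ in the Polish topology of $N$, and closures are taken in $G$. The sets $\overline V\cap G'$ form a neighbourhood basis at $0$ in $G'$. Start from $G_0=G$ and iterate, taking intersections with the inverse limit topology at limits. This defines $G_\alpha$, and $s_\alpha(G/N)=G_\alpha/N$.

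Let $C$ and $A$ be any flat modules, and exhaust $C$ by f.g. submodules $0=F_0\subseteq F_1\subseteq\cdots$. The telescope resolution of $C$ gives the Polish cover $\mathrm{Ext}(C,A)=Z/N$, where
$$Z=\prod_n\mathrm{Hom}(F_n,A),\qquad N=dZ,\qquad (db)_n=b_{n+1}|_{F_n}-b_n .$$
The subgroups $N_n=\{db:b_0=\dots=b_n=0\}$ form a basis at $0$ in $N=N_0$.

**Proposition 7.** *$s_\alpha\mathrm{Ext}(C,A)=\mathrm{Ph}^\alpha\mathrm{Ext}(C,A)$.*

*Proof.* The extension defined by $z\in Z$ is the direct limit of the modules $A\oplus F_n$ along $(a,c)\mapsto(a+z_n(c),c)$. Its sections over $F_n$ correspond to the tuples $(b_0,\dots,b_n)$ with $(db)_i=z_i$ for $i<n$. Let $U_n^\gamma$ be the set of $z$ with $z_0=\dots=z_{n-1}=0$ for which the section $(0,\dots,0)$ over $F_n$ is $\gamma$-good.

Restrictions of $\gamma$-good sections are $\gamma$-good, by induction on $\gamma$. So goodness can be tested on the $F_m$ alone, and $U_n^\gamma$ decreases in both indices. Replacing $z$ by $z-db$ gives an isomorphic extension and translates sections by $-b$. For $\gamma\ge1$, the definition of goodness therefore reads
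$$U_n^\gamma=\bigcap_{\beta<\gamma,\ m\ge n}(N_n+U_m^\beta). \tag{4}$$
In particular, these sets are subgroups.

Give $Z^\gamma=U_0^\gamma$ the group topology with basis $\{U_m^\beta\cap Z^\gamma:\beta<\gamma,\ m<\omega\}$ at $0$. Then $Z^1=Z$ with its product topology, since each $F_n$ is projective. By (4), $U_n^\gamma$ is the closure of $N_n$ in $Z^\gamma$, and $Z^{\gamma+1}=\bigcap_m(N+U_m^\gamma)$. So $Z^{\gamma+1}=(Z^\gamma)'$ as topological groups. The two recursions also agree at limits. Hence $s_\alpha(Z/N)=Z^{1+\alpha}/N$, and Lemma 1 applies. ∎

Length $\gamma+1$ is called *plain* if $N$ is $F_\sigma$ in $Z^{1+\gamma}$. The argument of §4.4 shows that $P_\gamma$ itself has all four lengths equal to $\gamma+1$, and they are plain. Indeed, take $C=P_\gamma$ and choose $F_1$ with $(F_1)_*=H$, for $H$ as in (L3). The proof of Lemma 3 gives $N_1\subseteq U_1^{1+\gamma}\subseteq N$. So $N$ is a countable union of cosets of a closed subgroup of $Z^{1+\gamma}$, for every flat $A$.

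### 5.2 A converse to Lemma 2

**Proposition 8.** *Let $C$ and $A$ be flat. Suppose each layer $\sigma_{\delta+1}C/\sigma_\delta C$ is a sum of finite-rank submodules with no nonzero map to $A$. Then $\mathrm{Ph}^\beta\mathrm{Ext}(C,A)\cong\mathrm{Ext}(C/\sigma_\beta C,A)$ for all $\beta$.*

The hypothesis always holds for $A=R$, which recovers the isomorphism in the abstract of [CL].

*Proof.* Since $\mathrm{Hom}(\sigma_\beta C,A)=0$, the right side is the group of classes that split over $\sigma_\beta C$. By Lemmas 1 and 2, it suffices to show that a $(1+\beta)$-good $s$ with domain $F$ extends to a section over $(F+\sigma_\beta C)_*$. Note that $s$ has at most one extension over $(F+E)_*$ whenever $\mathrm{Hom}(E,A)=0$.

Induct on $\beta$. The case $\beta=0$ was shown in the proof of Lemma 3, and limits follow from uniqueness. For the successor step, $\sigma_{\beta+1}C$ is a directed union of modules $E$ with $\mathrm{Hom}(E,A)=0$, each contained in $(F'+\sigma_\beta C)_*$ for some f.g. $F'\supseteq F$. Extend $s$ to a $(1+\beta)$-good section over $F'$ and apply the induction hypothesis. This extends $s$ over $(F+E)_*$, and these extensions glue by uniqueness. ∎

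### 5.3 Completely reduced and rigid examples

A module $M$ is *completely reduced* if $\bigcap_n\mathfrak p^nM=0$ for every nonzero prime $\mathfrak p$. It is *rigid* if every endomorphism is multiplication by an element of $R$.

**Proposition 9.** *Let $A$ be flat and not divisible. The modules of §4 can be chosen completely reduced. For every $\alpha$, there is also a rigid, coreduced, completely reduced flat module of $R$-projective and $A$-projective length $\alpha$.*

*Proof.* Each $t\in R^\omega$ defines an element $\tau=\sum q_nt_n$ of the completion $\hat R=\prod_{\mathfrak p}\hat R_{\mathfrak p}$. There is a homomorphism $\Xi_t\to\hat R$ with $u\mapsto1$ and $v\mapsto\tau$.

As in Lemma 4, each of the countably many maps $R^\omega\to\hat R_{\mathfrak p}$ has nowhere dense fibres. So we can successively choose blocks $\Xi,\Xi_1,\Xi_2,\dots$ with no nonzero map to $\bar A\oplus R$, whose parameters $\tau,\tau_1,\tau_2,\dots$ are algebraically independent over $K$ in every $\hat R_{\mathfrak p}$.

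Then $\Xi$ embeds in every $\hat R_{\mathfrak p}$, so it is completely reduced. This property passes to direct sums and to extensions of flat modules. This proves the first assertion.

For the second we use Corner's method [Co]. The zero module handles $\alpha=0$. Write $\alpha=1+\alpha'$, and let $C$ be the module of length $\alpha'$ from §4.4. Write $C=Q/B$ with $Q$ free and $B\neq0$, and list the nonzero elements of $B$ as $b_1,b_2,\dots$. Inside $\hat R\otimes Q$ put
$$G=\Big(Q+\sum_iR\tau_ib_i\Big)_*,\qquad G_1=\Big(B+\sum_iR\tau_ib_i\Big)_* .$$
By independence, $G$ embeds in each $\hat R_{\mathfrak p}\otimes Q$, so it is completely reduced.

*Lengths.* Since $R$ is pure in $\hat R$, the map $\hat R\otimes Q\to\hat R\otimes C$ induces $G/G_1\cong C$. A finite-rank submodule of $G$ lies in $\hat R\otimes Q_0$ for some f.g. summand $Q_0$ of $Q$. By purity again, its image in $C$ lies in the image of $Q_0$, and so is f.g. projective. Thus $\sigma_1G\subseteq G_1$.

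Conversely, $G_1$ is the union of the pure hulls of finite sums of copies of the $\Xi_i$, embedded by $u\mapsto b_i$ and $v\mapsto\tau_ib_i$. These pure hulls have no nonzero map to $\bar A\oplus R$. Hence $\sigma_1G=G_1$, and $G/\sigma_{1+\delta}G\cong C/\sigma_\delta C$ for all $\delta$.

So $G=\sigma_\alpha G$ is coreduced, and Proposition 8 applies to $G$ with target $\bar A$ or $R$. For $\beta<\alpha$, the quotient $G/\sigma_\beta G$ contains a block. Its Ext groups with these targets are therefore nonzero, by Lemma 4 and right exactness of Ext. Since $\mathrm{Ext}(-,A)=\mathrm{Ext}(-,\bar A)$, both lengths equal $\alpha$.

*Rigidity.* Every $w\in G$ has the form $y+\sum k_i\tau_ib_i$, with $y\in KQ$ and $k_i\in K$. Comparing monomials in the parameters shows that
$$\tau w\in G\Rightarrow w=0,\qquad \tau_jw\in G\Rightarrow w\in Kb_j .$$
A homomorphism $h:\Xi_j\to G$ satisfies $h(v)=\tau_jh(u)$, because the difference is divisible by every $q_n$ in $\hat R\otimes Q$. The same holds for $\Xi$ and $\tau$. So $\mathrm{Hom}(\Xi,G)=0$, and hence $\mathrm{Hom}(C,G)=0$.

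It also follows that an endomorphism $\varphi$ of $G$ sends each $b_j$ into $Kb_j$. Thus $\varphi$ acts on $B$ as a single scalar $k\in K$. We have $kB\subseteq G\cap KB=B$. So $k$ preserves a nonzero ideal of $R$, namely a coordinate projection of $B$, and therefore $k\in R$.

Now $\varphi-k$ kills every $b_j$, hence every $\tau_jb_j$, hence $G_1$. It factors through $C$, and so it is zero. ∎
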